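\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=2pt,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqZ}{\equiv^{\Z}_{k}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\title{Cohomological $k$-Equivalence Is Incomplete on Graphs\\[0.5em]
\large A short proof from one linear system modulo 15}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gkantzounis recently answered a question of \'O~Conghaile by constructing, for each $k$, two non-isomorphic graphs that are cohomologically $k$-equivalent. We give a shorter, self-contained proof of this theorem with a new pair of graphs.

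Both graphs encode one linear system over $\Z_{15}$, which prescribes the sums of a function on $\Z_{15}^n$ along the lines in $n+1$ directions. Their right-hand sides are $c$ and $4c$. A permutation of the coordinates multiplies the cokernel class of $c$ by its sign, and $4\ne\pm1$, so the graphs are not isomorphic. Averaging the right-hand side over a transposition makes the system solvable and does not alter the equations that the transposition fixes. This observation supplies all the local isomorphisms we need, and replaces both extension lemmas of the original proof. The bijections required by the definition are written down directly, and each integral extension is a combination of two orbit sums.
\end{abstract}

\section{Introduction}

Cai, F\"urer and Immerman~\cite{CFI92} showed that no fixed dimension of the Weisfeiler--Leman algorithm decides graph isomorphism. Their examples hide an unsolvable linear system, so it is natural to strengthen the algorithm by letting it solve linear equations. The cohomological $k$-equivalence $\eqZ$ of \'O~Conghaile~\cite[Definition~6]{OC22} does this over the integers. It discards a local isomorphism if it loses the bijective pebble game, or if it does not extend to a compatible family of integer combinations of the remaining ones. For fixed $k$ the test takes polynomial time, and a single $k$ suffices for the Cai--F\"urer--Immerman property modulo every prime power~\cite[Theorem~12]{OC22}.

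Question~14 of~\cite{OC22} asks whether, in each signature, some fixed $k$ makes $\eqZ$ equal to isomorphism. Gkantzounis~\cite{Gka26} refuted this by proving the following theorem, of which we give a simpler proof.

\begin{theorem}[{\cite[Theorem~1]{Gka26}}]\label{thm:main}
Let $k\ge1$. Then $A\eqZ B$ holds for some pair of non-isomorphic finite simple undirected graphs $A$ and $B$.
\end{theorem}

The graphs carry no colours, and $\eqZ$ has the same meaning as in~\cite{Gka26}. No result of that paper or of any other is used in the proof.

\paragraph{Idea of the proof.}
We take an unsolvable system $\partial h=c$ over $\Z_{15}$ on which the symmetric group acts, in such a way that $c+\tau c\in\im\partial$ for every transposition $\tau$. The graphs $A$ and $B$ encode the right-hand sides $c$ and $4c$. To lift a permutation $g$ to an isomorphism one has to solve $\partial h=3c$ if $g$ is even, and $\partial h=-5c$ if $g$ is odd. Both are impossible, but the first fails only modulo $5$ and the second only modulo $3$.

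Any $2k$ vertices lie over data that is fixed by some transposition $\tau$. There the system cannot be told apart from the solvable system $\partial h=\frac12(c+\tau c)$, and $g$ cannot be told apart from $g\tau$. Thus each local isomorphism $t$ comes from both an even and an odd permutation. Summing over a $5$-group of homogeneous solutions in the first case, and over a $3$-group in the second, we extend two coprime multiples of $t$, and hence $t$ itself.

Sections~\ref{sec:param} and~\ref{sec:cert} give the notation and the definition of $\eqZ$. Section~\ref{sec:graphs} builds the graphs and shows $A\not\cong B$. Section~\ref{sec:ext} contains the averaging argument, from which Sections~\ref{sec:family} and~\ref{sec:sums} derive $A\eqZ B$. Section~\ref{sec:disc} compares the two proofs.

\paragraph{Relation to earlier work.}
The strategy is due to Gkantzounis~\cite{Gka26}: two primes demand opposite parities of one permutation, and a transposition found by the pigeonhole principle hides that parity from any $k$ vertices. His graphs join a system over $\F_3$ on subsets to a different system over $\F_2$ on a Johnson graph. From the first of these we also take the idea of a cokernel class on which permutations act by their sign, represented by a product over pairs of indices. Like him, we encode colours by pendant leaves. The new ingredients are the system of line sums, which serves both primes at once, and the construction of its local solutions by averaging.

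Combining solutions for two primes by B\'ezout's identity is an idea of Berkholz and Grohe~\cite[Lemma~2.1]{BG17}, and our encoding of equations by graphs is a variant of those in~\cite{CFI92,BG17}. Averaging over a group whose order is invertible is classical; Gr\"adel and Pakusa~\cite{GP19} use such coprimality to find symmetric solutions of solvable systems. Lemma~\ref{lem:sign} is a hands-on form of two standard facts about Tate cohomology: tensoring with the augmentation ideal shifts the degree by one, and products are graded commutative~\cite[Chapter~VI]{Bro82}. Lower bounds for the analogous test in constraint satisfaction appear in~\cite{CN25,LP25,CGP26}.

\section{Parameters and notation}\label{sec:param}

Fix $k\ge1$ and put
\[
n=6\cdot16^{2k},\qquad D=\{1,\dots,n\},\qquad R=\Z_{15},\qquad \Omega=R^n .
\]
We identify $R$ with $\{0,\dots,14\}$ whenever we compare its elements or use them as counts, and write $\delta_a:R\to R$ for the indicator function of $a$. Elements of $D$ are \emph{indices} and elements of $\Omega$ are \emph{points}. A \emph{line} is a set $x+Re_i$, called \emph{axial}, or a set $x+R\one$, called \emph{diagonal}; here $e_i$ is a unit vector and $\one=(1,\dots,1)$. Let $\Lambda$ be the set of lines, and define
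\[
\partial:R^\Omega\to R^\Lambda,\qquad (\partial h)(\ell)=\sum_{x\in\ell}h(x),\qquad K=\ker\partial .
\]
We write $b\sim b'$ if $b-b'\in\im\partial$. A function on $\Omega$ is \emph{balanced} if its sum on every axial line is zero.

A permutation $g$ of $D$ acts on points by $(gx)_{g(i)}=x_i$, hence on lines, and on functions of either by $(gh)(x)=h(g^{-1}x)$. This action commutes with $\partial$. Since $2$ is invertible in $R$, each transposition $\tau$ has an averaging operator $P_\tau=\frac12(1+\tau)$, which also commutes with $\partial$.

\section{The certificate for cohomological equivalence}\label{sec:cert}

Let $M$ be a family of partial isomorphisms from $A$ to $B$, that is, of isomorphisms between induced subgraphs. Assume that they have at most $k$ vertices each and that $M$ is closed under restriction. A \emph{compatible family} in $M$ assigns to every set $U$ of at most $k$ vertices of $A$ a formal integer combination $r_U$ of members of $M$ with domain $U$, such that $r_U|_{U'}=r_{U'}$ whenever $U'\subseteq U$. Restriction is applied term by term. For $t\in M$ with domain $C$, we call $N\in\Z$ a \emph{multiplier} of $t$ if some compatible family has $r_C=N[t]$. Multipliers of $t^{-1}$ are defined in the same way in $M^{-1}=\{s^{-1}:s\in M\}$.

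The test of~\cite{OC22} imposes two conditions on $t$.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Integral extendability in both directions.} The number $1$ is a multiplier of $t$ and of $t^{-1}$.
\item \emph{Bijective forth.} If $|C|<k$, there is a bijection $F:A\to B$ with $t\cup\{v\mapsto F(v)\}\in M$ for all vertices $v$ of $A$.
\end{enumerate}
The test begins with all partial isomorphisms of at most $k$ vertices. In each round it deletes the maps that violate (1) or (2) in the current family, together with their extensions. We have $A\eqZ B$ if the family that finally remains is nonempty.

\begin{lemma}\label{lem:cert}
Suppose that $M$ is nonempty, that every $t\in M$ satisfies \textup{(2)}, and that for every $t\in M$ both $t$ and $t^{-1}$ have two coprime multipliers. Then $A\eqZ B$.
\end{lemma}

\begin{proof}
Integer combinations of compatible families are compatible, so (1) follows from B\'ezout's identity. Witnesses for (1) and (2) in $M$ are also witnesses in every larger family. By induction on the rounds, no member of $M$ is ever deleted.
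\end{proof}

\section{The graphs}\label{sec:graphs}

\paragraph{The right-hand side.}
Put $\psi=\delta_1-\delta_0$ and
\[
\beta(x)=\prod_{i=1}^{n/2}\psi(x_{2i}-x_{2i-1}).
\]
This function is constant on diagonal lines. It is balanced because the values of $\psi$ add up to zero. Define $c\in R^\Lambda$ by $c(\ell)=0$ for axial $\ell$ and $c(x+R\one)=\beta(x)$.

\begin{lemma}[The class of $c$]\label{lem:sign}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $gc\sim\sgn(g)\,c$ for every permutation $g$ of $D$.
\item If $q\in R$ and $qc\sim0$, then $q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It is enough to solve $\partial f=c+\tau c$ for a transposition $\tau$. Write points as $(v,w,z)$, where $v$ and $w$ are the two coordinates that $\tau$ exchanges. With $\epsilon_{a,a'}=\delta_a-\delta_{a'}$, put
\[
f(v,w,z)=-\sum_{a'\in R}\beta(0,a',z)\,\epsilon_{0,a'}(v)\,\epsilon_{0,a'}(w).
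\]
The function $f$ is balanced, since $\beta$ is balanced and each $\epsilon_{0,a'}$ has sum zero. As $\beta$ is constant on diagonal lines,
\[
\sum_{a\in R}f\bigl((v,w,z)-a\one\bigr)
=-\sum_{a,a'\in R}\beta(a,a',z)\,\epsilon_{a,a'}(v)\,\epsilon_{a,a'}(w)
=\beta(v,w,z)+\beta(w,v,z).
\]
For the last step, multiply out: the terms $\delta_a(v)\delta_a(w)$ and $\delta_{a'}(v)\delta_{a'}(w)$ contribute nothing because $\beta$ is balanced, and the two mixed terms give the right-hand side. Hence $\partial f=c+\tau c$.

(b) Let $\chi(v,w)$ be $1$ if $v<w$ and $0$ otherwise, and put
\[
\omega(x)=\prod_{i=1}^{n/2}\chi(x_{2i-1},x_{2i}),\qquad \lambda(f)=\sum_{x\in\Omega}\omega(x)f(x).
\]
We have $\chi(v+1,w+1)=\chi(v,w)+\delta_{14}(v)-\delta_{14}(w)$. Multiplying out, we see that $\omega(x+\one)-\omega(x)$ is a sum of functions each of which is independent of some coordinate. A balanced function is orthogonal to all of these. So on balanced functions $\lambda$ is invariant under translation by $\one$.

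Now let $\partial f=qc$. Then $f$ is balanced, and its $15$ translates by multiples of $\one$ add up to $q\beta$. Therefore $q\lambda(\beta)=15\lambda(f)=0$. But $\lambda(\beta)=\bigl(\sum_{v<w}\psi(w-v)\bigr)^{n/2}=14^{n/2}$ is a unit of $R$.
\end{proof}

\paragraph{The encoding.}
The \emph{core} is the graph with three kinds of vertices: $(i,a)$ for $i\in D$ and $a\in R$; $(x,a)$ for $x\in\Omega$ and $a\in R$; and $(\ell,y)$ for $\ell\in\Lambda$ and $y\in R^\ell$. Its edges join
\[
(i,a)\text{ to }(i,a')\quad(a\ne a'),\qquad
(x,a)\text{ to }(i,x_i)\quad(i\in D),\qquad
(\ell,y)\text{ to }(x,y(x))\quad(x\in\ell).
\]
For $b\in R^\Lambda$ we obtain an uncoloured graph $G(b)$ by attaching pendant leaves to the core. A vertex $(x,a)$ receives none, a vertex $(i,a)$ receives $1+a$, and a vertex $(\ell,y)$ receives $16+d$, where $d\in\{0,\dots,14\}$ is the residue of $b(\ell)-\sum_{x\in\ell}y(x)$. Our pair is
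\[
A=G(c),\qquad B=G(4c).
\]
For a permutation $g$ of $D$ put $b_g=4g^{-1}c-c$. By Lemma~\ref{lem:sign}(a),
\begin{equation}\label{eq:bg}
b_g\sim q_g\,c,\qquad\text{where } q_g=3\text{ for even }g\text{ and }q_g=-5\text{ for odd }g .
\end{equation}

\paragraph{The graphs are not isomorphic.}
Suppose that $\varphi:A\to B$ is an isomorphism. Every core vertex has degree greater than one, so $\varphi$ maps the core to itself and preserves numbers of attached leaves. In particular it preserves the three kinds of vertices. Those of the first kind induce $n$ disjoint cliques, and their leaves determine $a$. Hence $\varphi(i,a)=(g(i),a)$ for a permutation $g$.

The neighbours $(i,x_i)$ of $(x,0)$ now force $\varphi(x,0)=(gx,h(x))$ for some $h\in R^\Omega$. The core neighbours of $(\ell,0)$ are the vertices $(x,0)$ with $x\in\ell$, so $\varphi(\ell,0)=(g\ell,y)$ with $y(gx)=h(x)$. Counting leaves at these two vertices gives $c(\ell)=4c(g\ell)-(\partial h)(\ell)$ for every line $\ell$, that is, $\partial h=b_g$. This contradicts~\eqref{eq:bg} and Lemma~\ref{lem:sign}(b).

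\section{Local solutions by averaging}\label{sec:ext}

A \emph{site} is an index, a point or a line. For a set $W$ of sites, let $\ol W\subseteq\Omega$ consist of the points in $W$ and the points on the lines in $W$. A transposition \emph{fixes} $W$ if it fixes every index in $W$ and every point of $\ol W$.

\begin{lemma}[Six interchangeable indices]\label{lem:six}
If $|W|\le2k$, there are six indices such that the transposition of any two of them fixes $W$.
\end{lemma}

\begin{proof}
Each site partitions $D$ into at most $16$ classes. An index $i$ separates $i$ from the other indices. A point $x$, or the diagonal line through $x$, groups the indices $j$ by the value $x_j$. An axial line $x+Re_i$ does the same for $j\ne i$ and puts $i$ in a class of its own. In each case a transposition inside a class fixes the site in the sense above. The common refinement has at most $16^{2k}=n/6$ classes, so one class has at least six elements.
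\end{proof}

Let $b\in R^\Lambda$ satisfy $b\sim qc$ for some $q\in R$, and let $|W|\le2k$. Choose a transposition $\tau$ that fixes $W$, and define the set of \emph{local solutions}
\[
S(b,W)=\bigl\{\,h|_{\ol W}\ :\ h\in R^\Omega,\ \partial h=P_\tau b\,\bigr\}.
\]

\begin{lemma}[Extension of local solutions]\label{lem:ext}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S(b,W)$ is a coset of $K|_{\ol W}$ and does not depend on the choice of $\tau$.
\item For $W'\subseteq W$, restriction maps $S(b,W)$ onto $S(b,W')$.
\item Every $h\in S(b,W)$ has sum $b(\ell)$ on each line $\ell\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma~\ref{lem:sign}(a) gives $P_\tau b\sim qP_\tau c\sim0$, so the solutions of $\partial h=P_\tau b$ form a coset of $K$. Let $\sigma$ be another transposition that fixes $W$, and assume first that it is disjoint from $\tau$, so that $P_\sigma$ and $P_\tau$ commute. Take $h,h'$ with $\partial h=P_\tau b$ and $\partial h'=P_\sigma b$. Then
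\[
\partial\bigl(P_\sigma h+h'-P_\tau h'\bigr)=P_\sigma P_\tau b+P_\sigma b-P_\tau P_\sigma b=P_\sigma b .
\]
Averaging over $\sigma$ or $\tau$ changes no value on $\ol W$, so $P_\sigma h+h'-P_\tau h'$ agrees with $h$ there. The two cosets of $K|_{\ol W}$ therefore meet, and are equal. If $\sigma$ and $\tau$ are not disjoint, Lemma~\ref{lem:six} provides a third transposition that fixes $W$ and is disjoint from both, and we compare each of them with it.

(b) By (a), we may use the same $\tau$ for $W$ and $W'$.

(c) Since $\tau\ell=\ell$, we have $(P_\tau b)(\ell)=b(\ell)$.
\end{proof}

\section{The family of partial isomorphisms}\label{sec:family}

A core vertex and its leaves are said to lie \emph{over} the site in its first component. We write $\pi U$ for the set of sites under a vertex set $U$, and $A_W$, $B_W$ for the subgraphs induced by all vertices over $W$.

For a permutation $g$ and $h\in R^\Omega$, the formulas
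\begin{equation}\label{eq:map}
\begin{gathered}
(i,a)\mapsto(g(i),a),\qquad (x,a)\mapsto(gx,a+h(x)),\\
(\ell,y)\mapsto(g\ell,y'),\quad\text{where } y'(gx)=y(x)+h(x),
\end{gathered}
\end{equation}
define an automorphism of the core. Over a set $W$ of sites they involve only $h|_{\ol W}$. A vertex of the first two kinds has as many leaves in $A$ as its image has in $B$. For a vertex over $\ell$ this holds if $c(\ell)=4c(g\ell)-(\partial h)(\ell)$, that is, if $h$ has sum $b_g(\ell)$ on $\ell$.

Number the leaves at each core vertex of $A$ and $B$, and let the $j$-th leaf of a vertex go to the $j$-th leaf of its image. By Lemma~\ref{lem:ext}(c) we obtain an isomorphism
\[
\varphi^W_{g,h}:A_W\to B_{gW}\qquad\text{whenever } |W|\le k\text{ and }h\in S(b_g,W).
\]
In this notation we allow $h$ to be defined on a larger set, and then restrict it to $\ol W$. For $W'\subseteq W$, the restriction of $\varphi^W_{g,h}$ to $A_{W'}$ is $\varphi^{W'}_{g,h}$.

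Let $M$ consist of all restrictions of these isomorphisms to sets of at most $k$ vertices. It is nonempty and closed under restriction. Each $t\in M$ with domain $C$ is a restriction of some $\varphi^{\pi C}_{g,h}$ with $h\in S(b_g,\pi C)$, and we then call $(g,h)$ a \emph{realisation} of $t$.

\begin{lemma}\label{lem:family}
Every $t\in M$ has a realisation with $g$ even and one with $g$ odd, and has the bijective forth property in $M$.
\end{lemma}

\begin{proof}
Let $t$ have domain $C$ and realisation $(g,h)$, and put $W=\pi C$. Choose $\tau$ fixing $W$. From $P_\tau\tau=P_\tau$ we get $P_\tau b_{g\tau}=P_\tau(4\tau g^{-1}c-c)=P_\tau b_g$, so $h\in S(b_{g\tau},W)$. Over $W$, the formulas~\eqref{eq:map} are the same for $g\tau$ as for $g$. Thus $(g\tau,h)$ is a realisation of the opposite parity.

Now let $|C|<k$. For each site $z$, extend $h$ to some $h_z\in S(b_g,W\cup\{z\})$ by Lemma~\ref{lem:ext}(b), and define $F$ on the vertices over $z$ to be $\varphi^{\{z\}}_{g,h_z}$. Since $g$ permutes the sites, $F$ is a bijection from $A$ to $B$. For $v$ over $z$, the map $t\cup\{v\mapsto F(v)\}$ is a restriction of $\varphi^{W\cup\{z\}}_{g,h_z}$, so it belongs to $M$.
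\end{proof}

\section{Two orbit sums for each local map}\label{sec:sums}

\begin{lemma}\label{lem:sums}
Let $(g,h)$ be a realisation of $t\in M$. Then $t$ and $t^{-1}$ have a multiplier that is a power of $5$ if $g$ is even, and a power of $3$ if $g$ is odd.
\end{lemma}

\begin{proof}
Let $C$ be the domain of $t$, and put $W_0=\pi C$ and $q=q_g$. By~\eqref{eq:bg} there is $f\in R^\Omega$ with $\partial f=b_g-qc$. For every such $f$ and every $W$ with $|W|\le2k$,
\begin{equation}\label{eq:lift}
u\in S(c,W)\quad\Longrightarrow\quad f|_{\ol W}+qu\in S(b_g,W).
\end{equation}
Indeed, if $\tau$ fixes $W$ and $\tilde u$ is a solution of $\partial\tilde u=P_\tau c$ extending $u$, then $\partial(P_\tau f+q\tilde u)=P_\tau b_g$, and $P_\tau f=f$ on $\ol W$.

Fix $u_0\in S(c,W_0)$. By~\eqref{eq:lift} and Lemma~\ref{lem:ext}(a), we may add an element of $K$ to $f$ so that $f+qu_0=h$ on $\ol{W_0}$. Let $K_0$ be the group of elements of $K$ that vanish on $\ol{W_0}$. For each $W$ with $|W|\le k$, extend $u_0$ to some $u_W\in S(c,W_0\cup W)$ by Lemma~\ref{lem:ext}(b), and form the sum
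\[
\rho_W=\sum_{\kappa\in qK_0}\bigl[\varphi^W_{g,\;f+qu_W+\kappa}\bigr].
\]
Its terms are defined, by~\eqref{eq:lift} applied to $f+\kappa$.

The sum does not depend on the choice of $u_W$. Two choices differ by the restriction of some $\kappa_0\in K$, which lies in $K_0$ because both extend $u_0$, and adding $q\kappa_0$ only permutes the terms. For $W'\subseteq W$, the restriction of $u_W$ is an admissible choice of $u_{W'}$. Hence $\rho_W$ restricts to $\rho_{W'}$. Moreover $\rho_{W_0}=N[\varphi^{W_0}_{g,h}]$ with $N=|qK_0|$.

For sets $U\subseteq A$ and $V\subseteq B$ of at most $k$ vertices, put
\[
r_U=\rho_{\pi U}\big|_U,\qquad r'_V=\bigl(\rho_{g^{-1}\pi V}\bigr)^{-1}\big|_V ,
\]
where the inverse is taken term by term. These are compatible families in $M$ and in $M^{-1}$, with $r_C=N[t]$ and $r'_{t(C)}=N[t^{-1}]$. Finally, the finite abelian group $qK_0$ is annihilated by $5$ if $q=3$, and by $3$ if $q=-5$. So $N$ is a power of that prime.
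\end{proof}

By Lemmas~\ref{lem:family} and~\ref{lem:sums}, the family $M$ satisfies the hypotheses of Lemma~\ref{lem:cert}. Thus $A\eqZ B$, while $A\not\cong B$ by Section~\ref{sec:graphs}. This proves Theorem~\ref{thm:main}. \qed

\section{Discussion}\label{sec:disc}

\paragraph{Where the proof is shorter.}
In~\cite{Gka26} a local solution is an assignment satisfying the observed equations. It must then be shown that such assignments extend to global solutions, which takes a separate combinatorial construction for each prime (Section~5 there), and that they extend locally (Section~7 there). Our local solutions are restrictions of global solutions by definition. All that remains is their independence of $\tau$, and this is the one identity in Lemma~\ref{lem:ext}. The same definition gives the change of parity at once. Since Lemma~\ref{lem:family} constructs the bijections directly, we need neither probability distributions nor Hall's theorem, and the witnesses are built on uncoloured graphs from the start.

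\paragraph{Why the modulus is 15.}
Averaging over a transposition requires an odd modulus. The B\'ezout step requires two prime factors, and these also provide a residue, here $4$, that is $1$ modulo one prime and $-1$ modulo the other. The least such modulus is $15$.

\paragraph{Size.}
Our graphs have $\Theta(n\,15^n)=2^{\Theta(256^k)}$ vertices. This is doubly exponential in $k$, as in~\cite{Gka26}, but larger than the $2^{\Theta(4^k)}$ obtained there. The further results of that paper, such as the width at which its particular graphs are distinguished, are not reproved here.

\paragraph{Open questions.}
The question from~\cite{Gka26} whether pairs of size polynomial in $k$ exist is not settled by our construction. Both proofs use a symmetric group whose degree grows with $k$, and it would also be interesting to know whether Theorem~\ref{thm:main} holds for coloured graphs with colour classes of size bounded independently of $k$.

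\section*{AI methodology statement}
This paper was written by an AI system. Its proofs have not been checked by a proof assistant or by computation.

\begin{thebibliography}{9}

\bibitem{BG17}
C.~Berkholz and M.~Grohe.
Linear Diophantine equations, group CSPs, and graph isomorphism.
In \emph{Proc.\ SODA 2017}. arXiv:1607.04287.

\bibitem{Bro82}
K.~S. Brown.
\emph{Cohomology of Groups}. Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{CFI92}
J.-Y. Cai, M.~F\"urer and N.~Immerman.
An optimal lower bound on the number of variables for graph identification.
\emph{Combinatorica} 12 (1992), 389--410.

\bibitem{CN25}
S.~O. Chan and H.~T. Ng.
How random CSPs fool hierarchies: II.
In \emph{Proc.\ STOC 2025}.

\bibitem{CGP26}
J.~Conneryd, Y.~Ghannane and S.~Pang.
Lower bounds for CSP hierarchies through ideal reduction.
arXiv:2511.17272.

\bibitem{Gka26}
A.~Gkantzounis.
Cohomological $k$-equivalence does not capture graph isomorphism.
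arXiv:2611.26672, 2026.

\bibitem{GP19}
E.~Gr\"adel and W.~Pakusa.
Rank logic is dead, long live rank logic!
\emph{Journal of Symbolic Logic} 84 (2019), 54--87. arXiv:1503.05423.

\bibitem{LP25}
M.~Lichter and B.~Pago.
Limitations of affine integer relaxations for solving constraint satisfaction problems.
In \emph{Proc.\ ICALP 2025}. arXiv:2407.09097.

\bibitem{OC22}
A.~\'O~Conghaile.
Cohomology in constraint satisfaction and structure isomorphism.
In \emph{Proc.\ MFCS 2022}. arXiv:2206.15253.

\end{thebibliography}

\end{document}
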